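# Bisimulation Finiteness Is Undecidable for Order-2 Pushdown Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper asks whether one can decide that a higher-order pushdown automaton behaves like a finite-state system. At order 1 this is decidable. We prove that it is undecidable at order 2, even without collapse and without silent transitions. For deterministic automata of the same kind, where the question is regularity of a language, we prove that it is at least as hard as the Skolem problem and has no primitive recursive algorithm. All three bounds come from one construction, in which a single failed test makes every later test unobservable.

## 1 Introduction

This paper is concerned with the graphs generated by higher-order pushdown automata, and with the problem of recognising those that are finite up to bisimilarity.

### Finite Quotients of Infinite Graphs

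Broadbent, Carayol, Hague, Murawski, Ong and Serre [4] solve parity games on collapsible pushdown graphs of every order. It follows that one can decide whether such a graph is bisimilar to a *given* finite graph. The next question is whether it is bisimilar to *some* finite graph, that is, whether the stack can be dispensed with altogether. This is the *bisimulation finiteness* problem. For deterministic automata it is the classical *regularity* problem.

Regularity and equivalence are two central decision problems for pushdown automata that model checking does not settle. Both are decidable at order 1, so order 2 is the first case to consider.

The difficulty in proving a lower bound is that finiteness is semi-decidable. A reduction from the halting problem must therefore produce a finite quotient when the machine *does* halt. The graph still contains infinitely many incorrect simulations of that machine, with unbounded counters, and these must all fall into finitely many classes.

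### Main Results

We consider order-2 pushdown automata with no collapse operation and no silent transitions.

1. Bisimulation finiteness is undecidable. More precisely, it is $\Sigma^0_1$-complete.
2. For deterministic automata, the Skolem problem reduces to regularity.
3. For deterministic automata, regularity has no primitive recursive algorithm. The size of the smallest equivalent finite automaton, when there is one, has no primitive recursive bound.

The first result locates the border of decidability exactly. The other two are only lower bounds. We do not determine whether deterministic regularity is decidable at order 2, and we do not solve the equivalence problem at that order.

### Related Work

Table 1 summarises the situation.

Stearns [19] proved that regularity of deterministic pushdown automata is decidable, and Valiant [20] gave a doubly exponential bound. For nondeterministic pushdown graphs, Jančar [10] proved that bisimulation finiteness is decidable, and Göller and Parys [8] proved that it is elementary. Equivalence at order 1 was settled by Sénizergues [17, 18].

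The closest earlier work is by Broadbent and Göller [5]. They prove that bisimilarity is undecidable at order 2. They also prove that it is undecidable whether *some reachable configuration* is bisimilar to a system of lower order. That result does not apply to the initial configuration, whose finiteness constrains all reachable configurations at once. We know of no earlier proof of any of the three results above.

The infinite words at the second level of the pushdown hierarchy are the morphic words [3], and their ultimate periodicity is decidable [7, 14]. Xiao and Sun [21] recently proved that equivalence of recursion schemes is undecidable at order 4.

| | Deterministic (regularity) | Nondeterministic (bisimulation finiteness) |
|---|---|---|
| Order 1 | Decidable [19], elementary [20] | Decidable [10], elementary [8] |
| Order 2 | **Skolem-hard, not primitive recursive** | **Undecidable** |

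*Table 1. Results in bold are proved here.*

We borrow two ideas. The first is to discard incorrect runs by a quantity that vanishes at the first error and stays zero. It comes from work on polynomial automata [1, 2] and is also used in [21]. Our interval guards play the role of the polynomial $\prod_j (X-j)$ of [2]. The second is the disjunction gadget in Section 6.2, an instance of Defender's forcing [11] in the form used in [6]. The new ingredient is the self-referential graph of Section 4.

### Consequences

The $\mu$-calculus theory of an order-2 pushdown graph is decidable, but one cannot decide whether it is the theory of a finite graph. The deterministic lower bounds carry over to the trees generated by safe recursion schemes of order 2.

### Structure of This Paper

Section 2 gives the definitions and Section 3 states the results. The proof has three steps. Section 4 builds a graph that is finite up to bisimilarity exactly when finitely many histories pass their tests. Section 5 generates this graph with an order-2 automaton, and Section 6 supplies the tests. Section 7 combines the steps and derives the lower bounds. Section 8 gives consequences.

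## 2 Preliminaries

### 2.1 Basic Objects

A **graph** has edges labelled by letters of a finite alphabet. All our graphs are finitely branching. A graph is **deterministic** if no vertex has two outgoing edges with the same label.

A relation $R$ on vertices is a **bisimulation** if, whenever $u\mathrel R v$, every edge $u\xrightarrow{a}u'$ is matched by an edge $v\xrightarrow{a}v'$ with $u'\mathrel R v'$, and conversely. The largest bisimulation is written $\sim$. To prove $R\subseteq{\sim}$, it is enough to match edges so that their targets are related by $R\cup{\sim}$.

The **index** of a vertex is the number of $\sim$-classes among the vertices reachable from it. Bisimilar vertices have the same index. A vertex is **bisimulation finite** if its index is finite, or equivalently if it is bisimilar to a vertex of a finite graph.

In a deterministic graph, two vertices are bisimilar exactly when the same words label the paths leaving them. Hence a vertex is bisimulation finite exactly when this language is regular. Its index is then the number of states of the minimal partial deterministic automaton for the language.

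### 2.2 Order-2 Pushdown Automata and Their Graphs

A **1-stack** is a word over a finite stack alphabet, beginning with a bottom symbol $\bot$. A **2-stack** is a nonempty sequence of 1-stacks. Tops are on the right. We use the following operations:

- $\mathit{push}_1^\gamma$ adds $\gamma$ to the top 1-stack, and $\mathit{pop}_1$ removes the top symbol;
- $\mathit{push}_2$ duplicates the top 1-stack, and $\mathit{pop}_2$ removes it;
- $\mathit{rew}^\gamma$ replaces the top symbol by $\gamma$, and $\mathit{id}$ does nothing.

An **order-2 pushdown automaton** has finitely many states and transitions. A transition reads the state and the top symbol, and carries a label. It optionally rewrites the top symbol, performs one further operation, and changes state. This is the edge-labelled model of [4] at order 2, without collapse. There are no silent transitions.

Configurations and transitions form a graph. The initial configuration consists of the initial state and the stack $[[\bot]]$. The **index of the automaton** is the index of this configuration. The automaton is **deterministic** if it has at most one transition for each state, top symbol and label.

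### 2.3 Guarded Linear Systems

A **guarded linear system** $\mathcal S$ consists of a finite set of locations, an initial location, an initial vector $x_\varepsilon\in\mathbb Z^k$, and a finite set $\Theta$ of **rules**. A rule $t$ has a source location, a target location, a matrix $M_t\in\mathbb Z^{k\times k}$ and a row vector $u_t\in\mathbb Z^k$. Each rule is either a **point rule** or an **interval rule**.

A **history** is a word $h\in\Theta^*$ that forms a path from the initial location. If $h\ne\varepsilon$, we write $h^-$ for $h$ without its last rule. The vector of a history is defined by $x_{ht}=M_tx_h$. A history $h=h^-t$ **passes** if

- $t$ is a point rule and $u_tx_{h^-}\neq0$, or
- $t$ is an interval rule and $u_tx_{h^-}\notin\{1,\dots,|h|\}$.

A **run** is a history all of whose nonempty prefixes pass. The system **terminates** if it has finitely many runs. By König's lemma, this holds exactly when no infinite sequence of rules has all its finite prefixes among the runs.

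## 3 Main Result

An integer linear recurrence sequence has the form $(uM^nx)_{n\geq0}$, where the matrix $M$ and the vectors $u,x$ have integer entries. The **Skolem problem** asks whether such a sequence contains a zero. To our knowledge its decidability is open; see [15].

**Theorem 3.1.** *For order-2 pushdown automata, the following hold.*

1. *Bisimulation finiteness is $\Sigma_1^0$-complete. No computable function of the size bounds the index of all bisimulation finite automata.*
2. *The Skolem problem many-one reduces to regularity of deterministic automata.*
3. *Regularity of deterministic automata is not decidable in primitive recursive time. No primitive recursive function of the size bounds the index of all regular deterministic automata.*

All three lower bounds follow from one reduction.

**Theorem 3.2.** *Given a guarded linear system $\mathcal S$, with integers written in unary, one can construct in polynomial time an order-2 pushdown automaton $\mathcal A$ with the following properties.*

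1. *If $\mathcal S$ terminates, then $\mathcal A$ has finite index.*
2. *If $\mathcal S$ has a run of length $L$, then $\mathcal A$ has index at least $L$.*
3. *If $\mathcal S$ has only point rules, then $\mathcal A$ is deterministic.*

*In particular, $\mathcal A$ is bisimulation finite if and only if $\mathcal S$ terminates.*

We fix $\mathcal S$ for the next three sections. The edge labels are the rules of $\Theta$ and five further letters $\mathsf w,\mathsf g,\mathsf o,\mathsf l,\mathsf r$, read as *wait*, *go*, *out*, *left* and *right*.

## 4 Masking Tests

### 4.1 Definitions

A **test** is a finite graph with labels $\mathsf l$ and $\mathsf r$, two roots $e^0,e^1$, and a set of **marked** vertices. We require that every vertex has an $\mathsf l$-successor and an $\mathsf r$-successor, and that a marked vertex is reachable from $e^0$.

We write $\approx$ for the largest bisimulation on a test that relates marked vertices only to marked vertices, and unmarked only to unmarked. The test **succeeds** if $e^0\not\approx e^1$.

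Suppose that every history $h\neq\varepsilon$ is given a test $E_h$, with roots $e_h^0,e_h^1$. A history is **alive** if the tests of all its nonempty prefixes succeed. Otherwise it is **dead**.

The **masking graph** has the following vertices and edges.

**(G1)** There is a vertex $W$, with $W\xrightarrow{\mathsf w}W$ and $W\xrightarrow{\mathsf g}T_\varepsilon$.

**(G2)** There is a vertex $T_h$ for each history $h$. It has an edge $T_h\xrightarrow{t}T_{ht}$ for each history $ht$. If $h\ne\varepsilon$, it also has an edge $T_h\xrightarrow{\mathsf o}(h,e_h^0)$.

**(G3)** There is a vertex $(h,v)$ for each $h\neq\varepsilon$ and each vertex $v$ of $E_h$. These vertices inherit the edges of $E_h$. In addition, $(h,v)$ has one $\mathsf o$-edge. It leads to $X_{h^-}$ if $v$ is marked, and to $W$ otherwise.

**(G4)** The vertex $X_\varepsilon$ has no outgoing edge. For $h$ of length $n\geq1$ there are vertices $X_h=X_{h,0},X_{h,1},\dots,X_{h,2n}$, with edges

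$$X_{h,i}\xrightarrow{\mathsf w}X_{h,i+1},\qquad X_{h,i}\xrightarrow{\mathsf g}T_\varepsilon\qquad(i<2n),$$

$$X_{h,2n}\xrightarrow{\mathsf w}W,\qquad X_{h,2n}\xrightarrow{\mathsf g}C_{h,\varepsilon}.$$

**(G5)** There is a vertex $C_{h,f}$ for each $h\neq\varepsilon$ and each prefix $f$ of $h$. For each history $ft$ it has a $t$-edge. This edge leads to $C_{h,ft}$ if $ft$ is a prefix of $h$, and to $T_{ft}$ otherwise. If $f\ne\varepsilon$, it also has an $\mathsf o$-edge. This edge leads to $(f,e_f^0)$ if $f\neq h$, and to $(h,e_h^1)$ if $f=h$.

Informally, $X_h$ behaves like $W$ with a single alteration: at the end of one particular path it offers the second root of $E_h$ in place of the first. The marks of $E_h$ can be observed only through the difference between $X_{h^-}$ and $W$. Once that difference disappears, all later tests become invisible, however large they are.

### 4.2 Main Result

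**Proposition 4.1.** *If finitely many histories are alive, then $W$ has finite index. If a history of length $L$ is alive, then $W$ has index at least $L$.*

### 4.3 Proof of Proposition 4.1

The first lemma says when marks can be observed.

**Lemma 4.2.**

1. *If $X_{h^-}\not\sim W$, then $(h,v)\sim(h,v')$ if and only if $v\approx v'$.*
2. *All the vertices $(h,v)$ with $X_{h^-}\sim W$ lie in a single $\sim$-class, as $h$ and $v$ both vary.*

*Proof.* (1) Suppose $v\approx v'$. The $\mathsf o$-edges of $(h,v)$ and $(h,v')$ have the same target, and the other edges are matched within $\approx$. So $(h,v)\sim(h,v')$.

Conversely, bisimilar vertices have bisimilar $\mathsf o$-successors. Since $X_{h^-}\not\sim W$, the relation $\{(v,v')\mid (h,v)\sim(h,v')\}$ respects marks. It is a bisimulation on $E_h$, and so it is contained in $\approx$.

(2) Every vertex in this set has an $\mathsf l$-successor and an $\mathsf r$-successor, and all such successors are again in the set. Its only other edge is an $\mathsf o$-edge to a vertex bisimilar to $W$. So any two vertices of the set are bisimilar. ∎

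The second lemma transfers the outcome of the test $E_h$ to the vertex $X_h$.

**Lemma 4.3.** *Let $h$ have length $n\ge1$.*

1. *If $(h,e_h^0)\sim(h,e_h^1)$, then $C_{h,f}\sim T_f$ for every prefix $f$ of $h$, and $X_{h,i}\sim W$ for every $i$.*
2. *Otherwise $X_h\not\sim W$, and the vertices $X_{h,0},\dots,X_{h,2n}$ are pairwise non-bisimilar.*

*Proof.* (1) Let $R$ consist of the pairs $(C_{h,f},T_f)$ and $(X_{h,i},W)$. The two vertices of each pair have the same outgoing labels. Corresponding edges lead to equal vertices, to a pair in $R$, or to the pair $((h,e_h^1),(h,e_h^0))$. The last pair is bisimilar by assumption, so $R\subseteq{\sim}$.

(2) The word $h\mathsf o$ labels exactly one path from $C_{h,\varepsilon}$ and exactly one path from $T_\varepsilon$. These end in $(h,e_h^1)$ and $(h,e_h^0)$ respectively. Hence $C_{h,\varepsilon}\not\sim T_\varepsilon$.

The word $\mathsf w^j\mathsf g$ labels exactly one path from $X_{h,i}$. This path ends in $C_{h,\varepsilon}$ if $j=2n-i$, and in $T_\varepsilon$ otherwise. From $W$ it always ends in $T_\varepsilon$. Both claims follow. ∎

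**Lemma 4.4.** *A history $h$ is alive if and only if $X_h\not\sim W$.*

*Proof.* We use induction on $|h|$. The empty history is alive, and $X_\varepsilon\not\sim W$ because $X_\varepsilon$ has no edges.

Let $h\neq\varepsilon$. By Lemma 4.3, $X_h\not\sim W$ holds exactly when $(h,e_h^0)\not\sim(h,e_h^1)$. By Lemma 4.2, this holds exactly when $X_{h^-}\not\sim W$ and $E_h$ succeeds. By the induction hypothesis, this says that $h$ is alive. ∎

*Proof of Proposition 4.1.* Suppose that finitely many histories are alive. Let $H$ consist of these histories and their extensions by one rule. The set $H$ is finite. Since tests are finite, there are finitely many vertices $T_h$, $(h,v)$, $X_{h,i}$ and $C_{h,f}$ with $h\in H$.

Now let $h\notin H$. Then both $h^-$ and $h$ are dead, and no extension of $h$ belongs to $H$. We have the following.

- By Lemmas 4.4 and 4.2(2), the vertices $(h,v)$ lie in one class, which is the same for all $h\notin H$.
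- Consequently Lemma 4.3(1) applies, so $X_{h,i}\sim W$ and $C_{h,f}\sim T_f$.
- Relate $T_h$ and $T_{h'}$ whenever $h,h'\notin H$ end in the same location. Their $t$-successors are again related, and their $\mathsf o$-successors are bisimilar by the first item. So $T_h\sim T_{h'}$.

The whole graph therefore has finitely many classes.

For the second claim, let $h$ be alive of length $L$. We may assume $L\geq2$. A marked vertex of $E_h$ is reachable from $e_h^0$, so $X_{h^-}$ is reachable from $W$. The history $h^-$ is alive and nonempty. By Lemmas 4.4 and 4.3, the $2L-1$ reachable vertices $X_{h^-,i}$ are pairwise non-bisimilar. ∎

## 5 Generating the Masking Graph

The automaton keeps the current history in its top 1-stack. The vertices $C_{h,f}$ require it to read $h$ from the beginning, whereas a stack presents $h$ from the end. It uses the $2|h|$ waiting steps of (G4) to pile up all the prefixes of $h$, with the shortest on top.

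### 5.1 Frames

Besides $\bot$, the stack alphabet contains the symbols of $\Theta\cup\{\#\}$ and their **annotated** versions $\gamma^\alpha$, where $\alpha$ ranges over a finite set. Pushing $\#$ starts a new history, and whatever lies beneath is never read again.

A **frame** is a nonempty sequence $(w_1,\dots,w_m)$ of words, each starting with $\#$, possibly annotated. A stack **carries** this frame if it has the form

$$[s_1\cdots s_p\,[\rho w_1]\cdots[\rho w_m]]$$

for some 1-stacks $s_1,\dots,s_p$ and some word $\rho$.

Stack operations act on frames in the evident way, as long as they remove neither an initial $\#$ nor the only word of the frame. Their effect is then the same on all stacks carrying the frame. A stack carrying $(w_1,\dots,w_m)$ also carries $(w_m)$. After $\mathit{push}_1^\#$, every stack carries $(\#)$.

### 5.2 The Automaton

Section 6 defines a set of **test states** and their transitions labelled $\mathsf l$ and $\mathsf r$. These include a state $\mathit{Mark}$ and states $\mathit{Start}^b_t$, for $b\in\{0,1\}$ and $t\in\Theta$. They will satisfy the following condition.

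**(T)** For each history $h=h^-t$, the pairs of a state and a frame that are reachable by these transitions from $(\mathit{Start}_t^0,(\#h))$ and $(\mathit{Start}_t^1,(\#h))$ form a test $E_h$ with these two roots. Only the pair $(\mathit{Mark},(\#h))$ has state $\mathit{Mark}$, and it is the only marked vertex.

The other states are $\mathit{Wait}$, which is initial, $\mathit{Tree}$, $\mathit{Copy}$, $\mathit{Drop}$, and $\mathit{Prep}_\alpha$ for $\alpha\in\Theta\cup\{\diamond\}$. Here $\diamond$ is an end marker.

For $\gamma\in\Theta$, let $\mathrm{next}(\gamma)$ be the set of rules whose source is the target of $\gamma$. Let $\mathrm{next}(\#)$ be the set of rules whose source is the initial location. In the table below, $t$ ranges over $\Theta$ and $\gamma$ over $\Theta\cup\{\#\}$.

| State | Top | Label | Operations | New state |
|---|---|---|---|---|
| $\mathit{Wait}$ | any | $\mathsf w$ | $\mathit{id}$ | $\mathit{Wait}$ |
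| $\mathit{Wait}$ | any | $\mathsf g$ | $\mathit{push}_1^\#$ | $\mathit{Tree}$ |
| $\mathit{Tree}$ | $\gamma$ | $t\in\mathrm{next}(\gamma)$ | $\mathit{push}_1^t$ | $\mathit{Tree}$ |
| $\mathit{Tree}$ | $t$ | $\mathsf o$ | $\mathit{id}$ | $\mathit{Start}_t^0$ |
| $\mathit{Mark}$ | $t$ | $\mathsf o$ | $\mathit{pop}_1$ | $\mathit{Prep}_\diamond$ |
| other test state | any | $\mathsf o$ | $\mathit{id}$ | $\mathit{Wait}$ |
| $\mathit{Prep}_\alpha$ | $t$ | $\mathsf w$ | $\mathit{rew}^{t^\alpha};\mathit{push}_2$ | $\mathit{Drop}$ |
| $\mathit{Prep}_\alpha$ | $t$ | $\mathsf g$ | $\mathit{push}_1^\#$ | $\mathit{Tree}$ |
| $\mathit{Drop}$ | $t^\alpha$ | $\mathsf w$ | $\mathit{pop}_1$ | $\mathit{Prep}_t$ |
| $\mathit{Drop}$ | $t^\alpha$ | $\mathsf g$ | $\mathit{push}_1^\#$ | $\mathit{Tree}$ |
| $\mathit{Prep}_t$ | $\#$ | $\mathsf w$ | $\mathit{id}$ | $\mathit{Wait}$ |
| $\mathit{Prep}_t$ | $\#$ | $\mathsf g$ | $\mathit{rew}^{\#^t};\mathit{id}$ | $\mathit{Copy}$ |
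| $\mathit{Copy}$ | $\gamma^t$ | $t$ | $\mathit{pop}_2$ | $\mathit{Copy}$ |
| $\mathit{Copy}$ | $\gamma^\alpha$ | $t\in\mathrm{next}(\gamma)\setminus\{\alpha\}$ | $\mathit{rew}^\gamma;\mathit{push}_1^t$ | $\mathit{Tree}$ |
| $\mathit{Copy}$ | $t^\alpha$, $\alpha\neq\diamond$ | $\mathsf o$ | $\mathit{rew}^t;\mathit{id}$ | $\mathit{Start}_t^0$ |
| $\mathit{Copy}$ | $t^\diamond$ | $\mathsf o$ | $\mathit{rew}^t;\mathit{id}$ | $\mathit{Start}_t^1$ |

These transitions are deterministic. There is no transition from $\mathit{Prep}_\diamond$ with top symbol $\#$.

### 5.3 Correctness of the Simulation

**Proposition 5.1.** *Assume (T). The initial configuration of the automaton is bisimilar to the vertex $W$ of the masking graph of the tests $E_h$.*

*Proof.* For a history $h=t_1\cdots t_n$, put $h_i=t_1\cdots t_i$. Put $\alpha_i=t_{i+1}$ for $i<n$, and $\alpha_n=\diamond$. Let $\widehat h_i$ be the word $\#h_i$ with its last symbol annotated by $\alpha_i$.

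Relate each vertex to all configurations that have the state, and carry the frame, listed below.

| Vertex | State | Frame |
|---|---|---|
| $W$ | $\mathit{Wait}$ | no condition |
| $T_h$ | $\mathit{Tree}$ | $(\#h)$ |
| $(h,v)$ | the state of $v$ | the frame of $v$ |
| $X_\varepsilon$ | $\mathit{Prep}_\diamond$ | $(\#)$ |
| $X_{h,2(n-i)}$, $0\le i\le n$ | $\mathit{Prep}_{\alpha_i}$ | $(\widehat h_n,\dots,\widehat h_{i+1},\#h_i)$ |
| $X_{h,2(n-i)+1}$, $1\le i\le n$ | $\mathit{Drop}$ | $(\widehat h_n,\dots,\widehat h_i,\widehat h_i)$ |
| $C_{h,h_i}$ | $\mathit{Copy}$ | $(\widehat h_n,\dots,\widehat h_i)$ |

We check that this relation is a bisimulation.

- The transitions from $\mathit{Wait}$ and $\mathit{Tree}$ give (G1) and (G2).
- The test transitions give the $\mathsf l$- and $\mathsf r$-edges of (G3), by (T). The $\mathsf o$-transition from $\mathit{Mark}$ turns $(\#h)$ into $(\#h^-)$ and enters $\mathit{Prep}_\diamond$, which represents $X_{h^-}$. The other $\mathsf o$-transitions of test states lead to $W$.
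- The $\mathsf w$-transitions alternate between $\mathit{Prep}$ and $\mathit{Drop}$, producing the listed frames in order. The $\mathsf g$-transitions lead to $T_\varepsilon$, except in the last configuration. There the $\mathsf g$-transition produces $(\widehat h_n,\dots,\widehat h_0)$, and the $\mathsf w$-transition leads to $W$. This gives (G4).
- In state $\mathit{Copy}$, the annotation is the next rule of $h$, if there is one. Reading that rule exposes the next prefix. Reading any other possible rule $t$ produces a stack carrying $(\#h_it)$. The $\mathsf o$-transition produces a stack carrying $(\#h_i)$, and selects root $1$ exactly when $i=n$. This gives (G5).

In each case the configuration has no other transitions. ∎

## 6 Implementing the Guards

It remains to define the test states.

**Proposition 6.1.** *One can construct in polynomial time test states and transitions that satisfy (T), such that $E_h$ succeeds if and only if $h$ passes. They are deterministic if $\mathcal S$ has only point rules.*

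In this section, a **step** is a pair of transitions with the same effect, one labelled $\mathsf l$ and one labelled $\mathsf r$. From $\mathit{Mark}$ there is a step to a state $\mathit{End}$, and from $\mathit{End}$ there is a step to itself. Neither changes the stack.

Suppose that two vertices of a test each lead to $\mathit{Mark}$ through deterministic steps. Each of the two paths then contains exactly one marked vertex. So the two vertices are $\approx$-related if and only if their distances to $\mathit{Mark}$ are equal.

### 6.1 Point Rules

We turn the value of a linear form into a difference between two running times.

A **list** $\lambda$ is a sequence of pairs $(\sigma,i)\in\{-1,1\}\times\{1,\dots,k\}$. Its value on a vector $x$ is

$$\lambda(x)=\sum_{(\sigma,i)\text{ in }\lambda}\sigma\, x[i].$$

The list $-\lambda$ is obtained by changing all the signs.

For a row vector $u$, fix a list $\lambda_u$ that contains $|u[i]|$ copies of $(\operatorname{sign}u[i],i)$ for each $i$. Then $\lambda_u(x)=ux$. We only use suffixes of the lists $\pm\lambda_u$, where $u$ is some $u_t$ or a row $M_t[i]$ of some $M_t$. There are polynomially many of them.

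The following steps evaluate a list recursively. Annotations serve as return addresses.

1. From $\mathit{Eval}^b$ with top $t$: annotate $t$ with $\mathit{Mark}$, perform $\mathit{push}_2$, and enter $\mathit{Call}_\mu$, where $\mu=(-1)^b\lambda_{u_t}$.
2. From $\mathit{Call}_\lambda$: perform $\mathit{pop}_1$ and enter $\mathit{Run}_\lambda$.
3. From $\mathit{Run}_{(\sigma,i)\lambda}$ with top $t\in\Theta$: annotate $t$ with $\mathit{Run}_\lambda$, perform $\mathit{push}_2$, and enter $\mathit{Call}_\mu$, where $\mu=\sigma\lambda_{M_t[i]}$.
4. From $\mathit{Run}_{(\sigma,i)\lambda}$ with top $\#$: enter $\mathit{Run}_\lambda$ after exactly $1+|a|+\sigma a$ steps that leave the stack unchanged, where $a=x_\varepsilon[i]$. This uses auxiliary states.
5. From $\mathit{Run}_\lambda$ with $\lambda$ empty: perform $\mathit{pop}_2$ and enter $\mathit{Ret}$.
6. From $\mathit{Ret}$ with top $t^q$: rewrite it to $t$ and enter state $q$.

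**Lemma 6.2.** *Let $F$ be a frame and $f$ a history. From state $\mathit{Run}_\lambda$, with the frame $F$ followed by the word $\#f$, the automaton reaches $(\mathit{Ret},F)$ without visiting $\mathit{Mark}$. The number $\tau(\lambda,f)$ of steps taken depends only on $\lambda$ and $f$, and*

$$\tau(\lambda,f)-\tau(-\lambda,f)=2\lambda(x_f).$$

*Proof.* We use induction on $|f|$, and within that on the length of $\lambda$. For the empty list, $\tau=1$.

For a nonempty list and $f=\varepsilon$, item 4 gives

$$\tau((\sigma,i)\lambda,\varepsilon)=1+|a|+\sigma a+\tau(\lambda,\varepsilon).$$

The first pair thus contributes $2\sigma a=2\sigma x_\varepsilon[i]$ to the difference.

For $f=f^-t$, the automaton applies items 3 and 2, evaluates $\sigma\lambda_{M_t[i]}$ on $f^-$, and applies item 6. This restores the frame and leaves it in state $\mathit{Run}_\lambda$. Hence

$$\tau((\sigma,i)\lambda,f)=3+\tau(\sigma\lambda_{M_t[i]},f^-)+\tau(\lambda,f).$$

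By induction, the first pair contributes $2\sigma M_t[i]\,x_{f^-}=2\sigma x_f[i]$ to the difference. ∎

Let $h=h^-t$. By the lemma, $(\mathit{Eval}^b,(\#h))$ leads to $(\mathit{Mark},(\#h))$ in

$$\theta_b=3+\tau((-1)^b\lambda_{u_t},h^-)$$

steps. Therefore

$$\theta_0-\theta_1=2\,u_tx_{h^-}.\tag{$*$}$$

For a point rule $t$, we take $\mathit{Start}_t^b=\mathit{Eval}^b$. Condition (T) holds. By $(*)$, the test succeeds exactly when $u_tx_{h^-}\ne0$.

### 6.2 Interval Rules

For an interval rule, the two roots must be equivalent exactly when *some* $d\in\{1,\dots,|h|\}$ equals $u_tx_{h^-}$. The automaton counts $d$ by successively copying and shortening the history. At each stage, a disjunction gadget offers a choice between stopping and continuing. After stopping, one side is delayed by $2d$ steps.

We use two new annotations, $\mathit{base}$ and $\mathit{log}$. Below, $b,i,j\in\{0,1\}$. The stack is unchanged unless an operation is stated.

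7. From $\mathit{Down}^b_\alpha$ with top $t\in\Theta$, where $\alpha\in\{\mathit{base},\mathit{log}\}$: take two steps and enter $\mathit{Or}^b$. The first annotates $t$ with $\alpha$ and performs $\mathit{push}_2$. The second performs $\mathit{pop}_1$.
8. From $\mathit{Or}^b$ with top $\#$: take a step to $\mathit{Stop}^b$.
9. From $\mathit{Or}^b$ with top in $\Theta$: there is a step to each of the two states $\mathit{Pair}^{i,j}$ with $i+j\equiv b\pmod2$.
10. From $\mathit{Pair}^{i,j}$: there is an $\mathsf l$-transition to $\mathit{Stop}^i$ and an $\mathsf r$-transition to $\mathit{Down}^j_{\mathit{log}}$.
11. From $\mathit{Stop}^b$: perform $\mathit{pop}_2$ in one step. Then take $1+2b$ further steps, during which the annotation of the new top symbol is read and erased. Enter $\mathit{Stop}^b$ if it was $\mathit{log}$, and $\mathit{Eval}^b$ if it was $\mathit{base}$.

Item 9 is the only source of nondeterminism. These items are omitted when $\mathcal S$ has no interval rule. For an interval rule $t$, we take $\mathit{Start}_t^b=\mathit{Down}^b_{\mathit{base}}$.

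**Lemma 6.3.** *Let $h=h^-t$, where $t$ is an interval rule. Then (T) holds for $h$, and $e_h^0\approx e_h^1$ if and only if $u_tx_{h^-}\in\{1,\dots,|h|\}$.*

*Proof.* Put $n=|h|$ and $c=u_tx_{h^-}$. After $d$ uses of item 7, where $1\le d\le n$, the frame is a sequence $F_d$ of $d+1$ words. It does not depend on the bits held in the state. Its last word is $\#$ followed by the first $n-d$ rules of $h$.

Write $A_d^b=(\mathit{Stop}^b,F_d)$ and $O_d^b=(\mathit{Or}^b,F_d)$. From $A_d^b$, the automaton applies item 11 exactly $d$ times and reaches $(\mathit{Eval}^b,(\#h))$. So the distance from $A_d^b$ to $\mathit{Mark}$ is $d(2+2b)+\theta_b$. Since $d\le n$, every path reaches $(\mathit{Mark},(\#h))$, and (T) follows. By $(*)$,

$$A_d^0\approx A_d^1\iff c=d.$$

We now show, by downward induction on $d$, that $O_d^0\approx O_d^1$ if and only if $c\in\{d,\dots,n\}$. For $d=n$ this follows from item 8.

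Let $d<n$. Write $B^b=(\mathit{Down}^b_{\mathit{log}},F_d)$ and $P^{ij}=(\mathit{Pair}^{i,j},F_d)$. By items 7 and 10,

$$B^0\approx B^1\iff O_{d+1}^0\approx O_{d+1}^1,$$

$$P^{ij}\approx P^{i'j'}\iff A_d^i\approx A_d^{i'}\text{ and }B^j\approx B^{j'}.$$

The successors of $O_d^0$ are $P^{00}$ and $P^{11}$. Those of $O_d^1$ are $P^{01}$ and $P^{10}$.

- If $A_d^0\approx A_d^1$, then $P^{00}\approx P^{10}$ and $P^{11}\approx P^{01}$.
- If $B^0\approx B^1$, then $P^{00}\approx P^{01}$ and $P^{11}\approx P^{10}$.
- If neither holds, then $P^{00}$ is equivalent to neither $P^{01}$ nor $P^{10}$.

Thus $O_d^0\approx O_d^1$ holds exactly when $c=d$ or $O_{d+1}^0\approx O_{d+1}^1$. This completes the induction.

Finally, the root $e_h^b$ leads to $O_1^b$ in two deterministic steps through unmarked vertices. The lemma follows from the case $d=1$. ∎

Section 6.1 and Lemma 6.3 together prove Proposition 6.1.

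## 7 Proof of Theorem 3.1 and Complexity

*Proof of Theorem 3.2.* Take the automaton of Section 5 with the tests of Section 6. It is constructed in polynomial time, and it is deterministic if $\mathcal S$ has only point rules. By Proposition 6.1, the alive histories are exactly the runs. By Proposition 5.1, the automaton has the same index as $W$. Proposition 4.1 now gives the first two properties. ∎

*Proof of Theorem 3.1.* **(1)** We use the fact that halting of deterministic two-counter machines, started with both counters at zero, is $\Sigma_1^0$-complete [13]. Represent such a machine by a guarded linear system on vectors $(c_1,c_2,1)$, with one location per instruction.

- An increment is a point rule whose guard is the constant coordinate, so it always passes.
- The decrementing branch of a test on $c_i$ is a point rule with guard $c_i$.
- The zero branch is an interval rule with guard $c_i$ and the identity matrix.
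- The halting location has no outgoing rule.

Suppose that $h^-$ is a prefix of the computation of the machine. Its counters lie between $0$ and $|h^-|$. A decrementing branch then passes exactly when the counter is positive, and a zero branch passes exactly when the counter is zero. By induction, the runs of the system are exactly the finite prefixes of the computation. So the system terminates if and only if the machine halts, and Theorem 3.2 gives hardness.

A computable bound on finite indices would bound the length of halting computations, by Theorem 3.2(1) and (2). Hence there is no such bound.

For membership in $\Sigma_1^0$, enumerate all finite graphs with a distinguished vertex. The bisimulation game between the automaton and any one of them is a safety game on an order-2 pushdown graph, with the finite graph stored in the control state. Its winner is decidable by the main theorem of [4], which states that the winner of a parity game on a collapsible pushdown graph is computable.

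**(2)** Given a sequence $(uM^nx)_{n\geq0}$, take the system with one location, initial vector $x$, and one point rule with matrix $M$ and guard $u$. It has a run of length $L$ exactly when the first $L$ terms are nonzero. So it terminates exactly when the sequence has a zero. The automaton given by Theorem 3.2 is deterministic, and it is regular exactly in this case.

**(3)** A *reset machine* is a nondeterministic finite control with counters in $\mathbb N$. Its instructions increment a counter, decrement a positive counter, or reset a counter to zero. Schnoebelen [16] proved that termination of reset Petri nets from a given configuration is not decidable in primitive recursive time. A reset Petri net is turned into a reset machine, preserving termination, by splitting each transition into elementary instructions.

After adding a constant coordinate $1$, all three instructions are linear. Decrementing $c_i$ is a point rule with guard $c_i$. The other instructions are point rules guarded by the constant coordinate. The runs of this system are the finite computations of the machine. Theorem 3.2 therefore reduces termination to regularity of deterministic automata, which proves the first claim.

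Suppose that finite indices of deterministic automata had a primitive recursive bound. By Theorem 3.2, so would the lengths of the computations of terminating reset machines. Exploring all computations just beyond that length would decide termination in primitive recursive time, a contradiction. ∎

## 8 Consequences

### 8.1 The $\mu$-Calculus

Model checking the $\mu$-calculus on collapsible pushdown graphs is decidable [4]. The existence of a finite model of the whole theory is not.

**Corollary 8.1.** *It is undecidable whether the initial configuration of an order-2 pushdown automaton satisfies the same $\mu$-calculus formulas as some vertex of a finite graph.*

*Proof.* Bisimilar vertices satisfy the same $\mu$-calculus formulas. Conversely, vertices of finitely branching graphs that satisfy the same modal formulas are bisimilar [9]. The property is therefore bisimulation finiteness, and Theorem 3.1(1) applies. ∎

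### 8.2 Recursion Schemes

A tree is *regular* if it has finitely many distinct subtrees.

**Corollary 8.2.** *The Skolem problem reduces to regularity of the trees generated by safe recursion schemes of order 2. The latter problem has no primitive recursive algorithm.*

*Proof.* Unfold the graph of a deterministic automaton from its initial configuration. Label each node by its set of outgoing labels, and order its children by a fixed order on labels. The distinct subtrees of this ranked tree correspond to the reachable bisimilarity classes.

The tree is generated by a deterministic order-2 pushdown automaton. By the translation of Knapik, Niwiński and Urzyczyn [12], which is primitive recursive, it is also generated by a safe scheme of order 2. Now apply Theorem 3.1(2) and (3). ∎

## 9 Perspectives

The deterministic case remains open. Our undecidability proof uses nondeterminism in exactly one place, to let a test reject a whole interval of values. Undecidability of termination for guarded linear systems with point rules only would give undecidability of deterministic regularity. In the other direction, any algorithm for deterministic regularity at order 2 must solve the Skolem problem.

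The equivalence problem for deterministic automata of order 2 is not affected by these arguments. In the masking graph, whether $X_h\sim W$ is decidable for every given $h$. The hardness comes from asking whether this holds for all but finitely many $h$.

## References

[1] M. Benedikt, T. Duff, A. Sharad and J. Worrell. Polynomial automata: zeroness and applications. *LICS*, 2017.

[2] A. Boiret, R. Piórkowski and J. Schmude. Reducing transducer equivalence to register automata problems solved by "Hilbert method". *FSTTCS*, 2018.

[3] L. Braud and A. Carayol. Linear orders in the pushdown hierarchy. *ICALP*, 2010.

[4] C. H. Broadbent, A. Carayol, M. Hague, A. S. Murawski, C.-H. L. Ong and O. Serre. Collapsible pushdown parity games. arXiv:2010.06361, 2020.

[5] C. H. Broadbent and S. Göller. On bisimilarity of higher-order pushdown automata: undecidability at order two. *FSTTCS*, 2012.

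[6] D. Chen, F. van Breugel and J. Worrell. On the complexity of computing probabilistic bisimilarity. *FoSSaCS*, 2012.

[7] F. Durand. Decidability of the HD0L ultimate periodicity problem. *RAIRO Theoretical Informatics and Applications* 47, 2013.

[8] S. Göller and P. Parys. Bisimulation finiteness of pushdown systems is elementary. *LICS*, 2020.

[9] M. Hennessy and R. Milner. Algebraic laws for nondeterminism and concurrency. *Journal of the ACM* 32, 1985.

[10] P. Jančar. Deciding semantic finiteness of pushdown processes and first-order grammars w.r.t. bisimulation equivalence. *Journal of Computer and System Sciences* 109, 2020.

[11] P. Jančar and J. Srba. Undecidability of bisimilarity by Defender's forcing. *Journal of the ACM* 55, 2008.

[12] T. Knapik, D. Niwiński and P. Urzyczyn. Higher-order pushdown trees are easy. *FoSSaCS*, 2002.

[13] M. Minsky. *Computation: Finite and Infinite Machines*. Prentice-Hall, 1967.

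[14] I. Mitrofanov. A proof for the decidability of HD0L ultimate periodicity. Preprint, 2011.

[15] J. Ouaknine and J. Worrell. On linear recurrence sequences and loop termination. *ACM SIGLOG News* 2, 2015.

[16] Ph. Schnoebelen. Revisiting Ackermann-hardness for lossy counter machines and reset Petri nets. *MFCS*, 2010.

[17] G. Sénizergues. L(A) = L(B)? Decidability results from complete formal systems. *Theoretical Computer Science* 251, 2001.

[18] G. Sénizergues. The bisimulation problem for equational graphs of finite out-degree. *SIAM Journal on Computing* 34, 2005.

[19] R. E. Stearns. A regularity test for pushdown machines. *Information and Control* 11, 1967.

[20] L. G. Valiant. Regularity and related problems for deterministic pushdown automata. *Journal of the ACM* 22, 1975.

[21] M. Xiao and Y. Sun. Tree equivalence of higher-order recursion schemes is undecidable. arXiv:2610.39678, 2026.
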